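\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defn}{Definition}
\newtheorem{exempl}{Example}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\title{Simplicial wedges and complex moment-angle manifolds without a fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
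\noindent
The theory of LVMB manifolds gives a complex structure on the moment-angle manifold of a starshaped sphere. We construct complex structures with no convexity assumption on the sphere. If a simplicial sphere is a barycentric subdivision, or if each of its $m$ vertices has at most $(m-5)/2$ neighbours, then one of its iterated simplicial wedges has a complex moment-angle manifold. No extra factor is needed, except one circle when the dimension is odd. An arbitrary sphere has the same property after at most $m+1$ stellar subdivisions of facets. In particular, some complex moment-angle manifolds have no smooth structure for which the torus action is smooth. The linear actions of the classical construction are replaced by non-linear ones, built from McMullen's rational surface automorphism whose entropy is the logarithm of Lehmer's number.
\end{abstract}

\section*{Introduction}

The Hopf and Calabi--Eckmann manifolds are orbit spaces of linear actions on open subsets of $\C^n$. So are the much more varied manifolds of L\'opez de Medrano--Verjovsky \cite{LV}, Meersseman \cite{M} and Bosio \cite{B}. Their topology is that of moment-angle manifolds \cite{BM,BP}. Tambour \cite{T} and Panov--Ustinovsky \cite{PU} showed that the moment-angle manifold $\cZ_K$ of a \emph{starshaped} sphere $K$, that is, of the sphere underlying a complete simplicial fan, is complex up to a product with circles.

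However, $\cZ_K$ is a manifold for every simplicial sphere $K$, and Choi and Jang \cite{CJ} recently proved that it has a stably parallelizable smooth structure. One would like to know whether the fan is needed for a complex structure. Ishida \cite{I} proved that it is needed if the structure is to be invariant under the torus. Without invariance, the question is a case of the general problem of finding complex structures on almost complex manifolds.

In this paper we remove the fan for large classes of spheres, at the price of passing to an \emph{iterated simplicial wedge} $K(J)$. This standard operation \cite{BBCG} replaces some of the discs in the definition of $\cZ_K$ by discs of higher even dimension. For LVMB manifolds it amounts to repeating some points of the configuration. It cannot create a fan: $K$ is the link of a face of $K(J)$, and links in a starshaped sphere are starshaped.

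Our manifolds are spaces of orbits in the basin of an attractor, as are the Hopf manifolds, Kato's manifolds \cite{Ka} and the surfaces obtained from H\'enon maps in \cite{DO}. We build attractors with the homotopy type of prescribed moment-angle complexes. The dynamics is chaotic, and it creates much unwanted homology. This homology is removed by the device of Cappell and Shaneson \cite{CS}: if $f-1$ is invertible on a homology group, the mapping torus of $f$ does not see that group, and a surgery along a closed orbit then kills the fundamental group.

The first part collects the topological tools. In the second part we extract two dynamical systems from McMullen's automorphism. In the third part we suspend them and perform holomorphic surgeries, which gives two kinds of blocks. In the fourth part we assemble the blocks and take a quotient. The fifth part returns to spheres. The results are the following.

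\begin{thm}\label{main}
Let $K$ be a simplicial $(n-1)$-sphere with $m$ vertices, $n\ge2$. Assume that one of the following holds:
\begin{enumerate}
\item every vertex of $K$ has at most $(m-5)/2$ neighbours;
\item $K$ is the barycentric subdivision of a sphere;
\item $K$ is balanced (its graph is $n$-colourable) and $m>8n$.
\end{enumerate}
Then $K$ has an iterated wedge $K(J)$ such that $\cZ_{K(J)}$ if $m+n$ is even, or $\cZ_{K(J)}\times S^1$ if $m+n$ is odd, is homeomorphic to a compact complex manifold. An arbitrary $K$ becomes a sphere with this property after at most $m+1$ stellar subdivisions of facets.
\end{thm}

\begin{cor}\label{wild}
There is a moment-angle manifold which has a complex structure, but no smooth structure for which its torus action is smooth.
\end{cor}

The sphere $K$ need not be shellable, or even piecewise linear. Theorem \ref{main} follows from Theorem \ref{thick} below, which concerns arbitrary simplicial complexes. We do not settle the question for $\cZ_K$ itself: the wedges are used in an essential way.

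\subsection*{Notations}
\begin{itemize}
\item $\D^d$ is the closed unit ball of $\R^d$, and $T^e=(S^1)^e$.
\item Simplicial complexes have no ghost vertices. For a complex $L$ and integers $d_v\ge1$ indexed by its vertices,
\[
\cZ_L(d)=\bigcup_{\sigma\in L}\ \prod_{v\in\sigma}\D^{d_v}\times\prod_{v\notin\sigma}S^{d_v-1}.
\]
\item $\cZ_L$ is the case where all $d_v=2$. If $d_v=2j_v$, then $\cZ_L(d)=\cZ_{L(J)}$ with $J=(j_v)$ \cite{BBCG}. These spaces are simply connected.
\item Homology has integer coefficients.
\item An automorphism or a flow of a manifold is \emph{dissipative} if there is a compact set in which every forward orbit eventually stays.
\end{itemize}

\section{Admissible partitions and thickenings}

\begin{defn}
An \emph{admissible partition} of a simplicial complex $L$ is a partition of its vertices into classes of two or three pairwise non-adjacent vertices, with one marked vertex in each class. We write $\cZ(L)$ for $\cZ_L(d)$, where $d_v=4$ at the marked vertices and $d_v=2$ at the others.
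\end{defn}

\begin{exempl}\label{ex}
Deleting the vertex $5$ from the pentagon leaves the path $1234$. The classes $\{1,3\}$ and $\{2,4\}$, with $3$ and $4$ marked, form an admissible partition of this path.
\end{exempl}

A \emph{trivial $q$-thickening} of a finite connected complex $A$ is a compact stably parallelizable smooth $q$-manifold $\Omega$, simple homotopy equivalent to $A$, such that $\partial\Omega$ is connected and $\pi_1(\partial\Omega)\to\pi_1(\Omega)$ is bijective. By Wall \cite[\S5]{W}, for $q\ge\max(6,2\dim A+1)$ it exists and is unique up to diffeomorphism. It is a regular neighbourhood of $A$ in $\R^q$. Our fundamental groups will be trivial or $\Z$, so all homotopy equivalences will be simple.

\begin{thm}\label{thick}
Let $L$ be a nonempty simplicial complex with an admissible partition having $r$ unmarked vertices. For every large $q\equiv r \pmod 2$, let $\Omega$ be the trivial $q$-thickening of $\cZ(L)$. Then $\partial\Omega$ has a complex structure if $r$ is odd, and $\partial\Omega\times S^1$ has one if $r$ is even.
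\end{thm}

The thickenings will come from a standard construction of Lyapunov functions (compare \cite{Wi}).

\begin{prop}\label{trap}
Let $\varphi$ be a smooth complete dissipative flow on a manifold $B$. There is a compact submanifold $\Omega\subset B$ of codimension $0$ which is a deformation retract of $B$ and has the following property. If $A$ is the compact set of points whose whole orbit lies in $\Omega$, then $\varphi$ gives a diffeomorphism $\R\times\partial\Omega\to B\setminus A$.
\end{prop}

\begin{proof}
Let $Q_1$ be a compact neighbourhood of a compact set in which all orbits eventually stay. By compactness there is $T$ such that every point of $Q_1$ returns to $Q_1$ at some time in $[1,T]$. So $Q_2=\varphi_{[0,T]}(Q_1)$ is compact and forward invariant, and every orbit enters its interior. Choose a smooth function $\chi\ge0$ with zero set $Q_2$ and with $\chi\ge2$ outside a compact set $Q_3$. Put
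\[
H(x)=\int_0^\infty\chi(\varphi_sx)\,ds .
\]
The integrand vanishes for large $s$, locally uniformly in $x$, so $H$ is smooth. Its derivative along the flow is $-\chi$, which is negative wherever $H>0$. An orbit starting in $\Omega=\{H\le1\}$ meets $Q_3$ within time $1$, so $\Omega$ is compact. Every orbit enters $\Omega$, and either lies in $\Omega$ or crosses $\partial\Omega$ exactly once, transversally. The assertions follow.
\end{proof}

\section{The Lehmer surface}

Let $\lambda=1.17628\ldots$ be the largest root of Lehmer's polynomial
\[
\ell(x)=x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1 .
\]
It is irreducible, $\ell(1)=-1$ and $\ell(-1)=1$. We use the following theorem of McMullen \cite[\S\S7, 11]{Mc} and Bedford--Kim \cite[Theorem 3.1, $n=7$]{BK}; see also \cite[Theorem 3]{Di}.

\medskip\noindent
\emph{There is a blow-up $S$ of $\PP^2$ at ten distinct smooth points of a cuspidal cubic, and an automorphism $F$ of $S$ preserving the strict transform $C$ of the cubic, with the following properties. On the normalization of $C$, with the cusp at $t=\infty$, $F$ is $t\mapsto t/\lambda$. On $H^2(S)$, its characteristic polynomial is $(x-1)\ell(x)$.}
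\medskip

The curve $C$ is anticanonical and $C^2=-1$. We put
\[
Y=S\setminus C,\qquad g=F^2,\qquad h=g^{-1},\qquad \Lambda=\lambda^2 .
\]

\subsection{A surface with two sinks}

\begin{prop}\label{sinks}
The automorphism $g$ of $Y$ is dissipative and has two attracting fixed points $p_0,p_1$. The iterates of $h$ contract a neighbourhood of $C$ uniformly to $C$.
\end{prop}

\begin{proof}
Let $\eta$ be the meromorphic $2$-form with no zeros and with a simple pole along $C$. Its residue is a multiple of $dt$, so $g^*\eta=\Lambda^{-1}\eta$.

The cotangent space of $S$ at the cusp is spanned by the classes of $t^{-2}$ and $t^{-3}$. So $Dg$ has eigenvalues $\Lambda^2,\Lambda^3$ there. For a lift of $t\mapsto\theta t$ to a line bundle of degree $k$ on $\PP^1$, the quotient of the multipliers on the fibres over $0$ and $\infty$ is $\theta^k$. The bundle $\det TS$ has degree $-1$ on $C$. Hence $\det Dg=\Lambda^6$ at $t=0$, where the eigenvalues are $\Lambda^{-1},\Lambda^7$. The same holds for $F$, with $\lambda$ in place of $\Lambda$.

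Fix a Hermitian metric and put $\nu=1/|\eta|$. This continuous function vanishes exactly on $C$, and $\nu\circ g=\Lambda|\det Dg|\,\nu$. The factor $\Lambda|\det Dg|$ equals $\Lambda^6$ and $\Lambda^7$ at the two fixed points on $C$. An orbit in $C$ spends a bounded number of steps outside a given neighbourhood of these points. So there is $N$ such that $\nu\circ g^N\ge2\nu$ near $C$. Since also $\nu\circ g^N\ge\mathrm{const}\cdot\nu$ on $S$, every orbit in $Y$ eventually stays in a fixed set $\{\nu\ge\mathrm{const}>0\}$. This proves dissipativity and the assertion on $h$.

An irreducible curve fixed pointwise by $g$ would have as its class a positive multiple of $[C]$. It would meet $C$ negatively, so it would be $C$, which is not fixed pointwise. Thus all fixed points are isolated. The roots of $\ell$ have sum $-1$, and their squares have sum $1$. So the Lefschetz numbers of $F$ and $g$ are $2$ and $4$. Therefore $F$ has no fixed point in $Y$, and $g$ has exactly two, $p_0$ and $p_1$, which are nondegenerate and exchanged by $F$.

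At both points, $Dg$ has determinant $\Lambda^{-1}$ and the same trace $T$. The holomorphic Lefschetz formula $\sum1/\det(I-Dg)=1$ gives
\[
\frac{2}{1-T+\Lambda^{-1}}=1-\frac1{(\Lambda^2-1)(\Lambda^3-1)}+\frac{\Lambda}{(\Lambda-1)(\Lambda^7-1)} .
\]
As $1.383<\Lambda<1.384$, the two fractions on the right lie in $(0.66,0.67)$ and $(0.41,0.42)$. Hence $-1<T<-0.9$, and $T^2<4\Lambda^{-1}$. The two eigenvalues are complex conjugate, of modulus $\lambda^{-1}<1$.
\end{proof}

This cycle of period two of $F$ already appears in \cite{BK}.

\begin{prop}\label{topY}
$Y$ is simply connected, its reduced homology is concentrated in degree $2$, and $g-1$ is invertible on $H_2(Y)$.
\end{prop}

\begin{proof}
The complement in $\PP^2$ of the cubic and its cuspidal tangent is $\C^2\setminus\{y=x^3\}\cong\C\times\C^*$. So $\pi_1(Y)$ is generated by a meridian of $C$. This meridian bounds a disc in an exceptional curve, which meets $C$ once. Next, $H_k(Y)=H^{4-k}(S,C)$, the curve $C$ is a topological $2$-sphere, and $H^2(S)\to H^2(C)$ is onto. So the reduced homology is $C^\perp$, in degree $2$. On it, $\det(g-1)=\ell(1)\ell(-1)=-1$.
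\end{proof}

\subsection{Smoothing the contraction}

We also need the inverse dynamics, for which $p_0$ and $p_1$ are sources. The invariant class of $C$ has to be removed from the homology. We contract $C$, and then embed the resulting singular surface in a manifold.

\begin{prop}\label{smoothing}
There are a complex manifold $\cX$, an automorphism $h$ of $\cX$, and two hyperbolic fixed points $p_0,p_1$ with the following properties.
\begin{enumerate}
\item The stable manifolds $\Sigma_0,\Sigma_1$ of $p_0,p_1$ are disjoint closed submanifolds of complex codimension $2$.
\item The manifolds $\cX\setminus\Sigma_0$ and $\cX^\circ=\cX\setminus(\Sigma_0\cup\Sigma_1)$ are simply connected, and $h$ is dissipative on both.
\item Both have the same group $H_2$, on which $h-1$ is invertible. Their only other reduced homology group is $H_3(\cX^\circ)=\Z$, generated by a small sphere linking $\Sigma_0$.
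\end{enumerate}
\end{prop}

\begin{proof}
By Grauert's criterion, $C$ contracts to a point $o$ of a normal compact surface $\bar S$, on which $h$ acts. The curve $C$ is irreducible of arithmetic genus $1$ and $C^2=-1$. So $o$ is a minimally elliptic singularity of degree $1$, and hence a hypersurface singularity \cite[Theorem 3.13]{La}. The form $\eta$ trivializes the dualizing sheaf of $\bar S$.

\emph{Deformations.} Let $\Theta$ be the tangent sheaf of $\bar S$. By Serre duality, $H^2(\Theta)$ is dual to $\operatorname{Hom}(\Theta,\mathcal O)$. An element of this space is determined by a holomorphic $1$-form on $Y$, which $\eta$ turns into a vector field. The field extends to $\bar S$ by normality, and its flow lifts to the minimal resolution $S$. It then descends to $\PP^2$ and fixes ten points of an irreducible cubic, so it is trivial. Thus $H^2(\Theta)=0$.

We now apply the deformation theory of compact complex spaces \cite{Pa}. Since $\bar S$ has only an isolated hypersurface singularity and $H^2(\Theta)=0$, its semi-universal deformation $\mathcal U\to\mathrm{Def}$ has a smooth base, and $T_0\mathrm{Def}$ maps onto the space of first order deformations of the singularity. By semi-universality, $h$ extends to an automorphism of the germ of $\mathcal U$ along $\bar S$, covering an automorphism $\kappa$ of the germ $\mathrm{Def}$.

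Near $o$, the space $\mathcal U$ is a hypersurface $\{f(x,t)=0\}$ of $\C^3\times\mathrm{Def}$. The linear form $\alpha=d_tf(0,0)$ is nonzero, by the surjectivity above. Extend $h$ to a germ $H$ of $\C^3\times\mathrm{Def}$ covering $\kappa$. Then $f\circ H=\epsilon f$ for a unit $\epsilon$. As $d_xf(0,0)=0$, we get $\alpha\circ D\kappa=\epsilon(0)\alpha$. Looking at the terms of lowest degree of $f(x,0)$, we see that $\epsilon(0)$ is a product of eigenvalues of $h$ on the Zariski tangent space of $\bar S$ at $o$. These have modulus less than $1$, because the iterates of $h$ converge to $o$ uniformly near $o$ (Proposition \ref{sinks}). So $|\epsilon(0)|<1$, and $\alpha$ does not vanish on the stable subspace of $D\kappa$.

Let $\Delta$ be a small ball in the holomorphic stable manifold of $\kappa$, chosen so that $\kappa$ contracts $\Delta$ into itself. Let $\cX_0\to\Delta$ be the restriction of $\mathcal U$. Since $\alpha\ne0$ on $T_0\Delta$, the space $\cX_0$ is a manifold. The map $h$ embeds it into itself, and is an isomorphism between fibres. Let $\cX$ be the increasing union $\varinjlim(\cX_0,h)$. On it, $h$ is an automorphism.

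\emph{Dynamics.} The points $p_0,p_1$ are repelling in $\bar S$, so they are hyperbolic in $\cX$ with unstable dimension $2$. For $\Delta$ small, their local stable manifolds are disjoint sections of $\cX_0\to\Delta$. Since $h$ is bijective between fibres, these sections are the whole of $\Sigma_k\cap\cX_0$. This proves (1).

Every orbit eventually stays in the compact part of $\cX_0$ lying over a smaller closed ball. There, $h$ expands a suitable fibrewise distance to $\Sigma_k$ in a tube around $\Sigma_k$, and it maps the complement of this tube into the complement of a thinner one. So an orbit outside $\Sigma_k$ eventually stays outside the thinner tube. This proves dissipativity.

\emph{Topology.} As the family is proper and analytic, $\bar S\subset\cX_0$ is a homotopy equivalence for $\Delta$ small. So is $\bar S\subset\cX$. The space $\bar S=S/C$ is simply connected. Its reduced homology consists of $H_2=H_2(S)/\Z[C]$, on which $F$ has characteristic polynomial $\ell$, and of $H_4=\Z$. Each $\Sigma_k$ is contractible, has real codimension $4$, and meets $\bar S$ transversally in one point. Removing it does not change $\pi_1$ or $H_2$. By the Gysin sequence, removing $\Sigma_0$ kills $H_4$, and then removing $\Sigma_1$ creates $H_3=\Z$, generated by either linking sphere.
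\end{proof}

\section{Construction of the blocks}

A block corresponds to one class $\{w,u_1,\dots,u_e\}$ of an admissible partition, where $w$ is marked and $e\in\{1,2\}$. We describe the case $e=2$. For $e=1$, omit the factor $Y$ and everything with index $2$.

Let $\cY=\cX\times Y$, with the commuting automorphisms $h_1=h\times\mathrm{id}$ and $h_2=\mathrm{id}\times g$. They have the common fixed points $P_1=(p_0,p_0)$ and $P_2=(p_0,p_1)$. The \emph{suspension} of $\cY$ is the complex manifold
\[
\widehat V_0=(\C^e\times\cY)/\Z^e,\qquad(\tau,y)\sim(\tau-\mathbf e_l,h_l(y)),
\]
where $(\mathbf e_l)$ is the standard basis. The group $\C^e$ acts on it by translation of $\tau$. We write $\tau=\sigma+i\vartheta$, and we also use the name $u_l$ for the function $e^{2\pi i\tau_l}$. The subset $V_0=\{\vartheta=0\}$ is the product of the mapping tori of $h$ and $g$, and $\widehat V_0=V_0\times\R^e$.

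\subsection{Adding divisors}

We add a divisor $u_j=0$ near the suspension of $P_j$, in the manner of a logarithmic transformation. The saddle $p_0\in\cX$ may not be linearizable, so some care is needed.

Fix $j$. Choose product coordinates centred at $P_j$. On $\cX$, take them of the form $(x,t)$ with $x\in\C^2$, $\Sigma_0=\{x=0\}$ and $\bar S=\{t=0\}$. Let $M_l$ be a logarithm of $Dh_l(P_j)$ which preserves the splitting of the coordinates and vanishes on the factor where $h_l$ is trivial. The matrices $M_l$ commute. We use the same coordinates and the same logarithm on $\cX$ for both values of $j$.

On each factor, with coordinate $y$, automorphism $f$ and logarithm $M$, put
\[
z=e^{\sigma M}\bigl(y+\chi(\sigma)(e^{-M}f(y)-y)\bigr),\qquad0\le\sigma\le1,
\]
where $\chi$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. This is compatible with $(\sigma,y)\sim(\sigma-1,f(y))$. We get smooth coordinates $(\sigma,z)\in(\R/\Z)^e\times\C^N$, $|z|<2\delta$, on a neighbourhood of the torus $\{y=P_j\}$ of $V_0$. They are holomorphic for fixed $\sigma$, and $\Sigma_0\times Y$ is still given by the vanishing of the $x$-component. The generator of real translation in $\tau_l$ is
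\begin{equation}\label{field}
\dot\sigma=\mathbf e_l,\qquad\dot z=M_lz+E_l(\sigma,z),
\end{equation}
where $E_l$ is smooth, holomorphic in $z$, and $O(|z|^2)$. We take $\delta$ so small that the neighbourhoods for $j=1,2$ are disjoint. Let $\mu$ bound the norms of the $M_l$.

For a positive integer $a$, define
\begin{equation}\label{zeta}
\zeta=u_j^{-a}\exp\Bigl(i\sum_l\vartheta_lM_l\Bigr)z .
\end{equation}
If $2\pi a>\mu$, then $z\to0$ when $u_j\to0$ with $\zeta$ and the other $\vartheta_l$ bounded. So the chart $(u,\zeta)$ fills a punctured neighbourhood of $\{u_j=0\}$, where the other $u_l$ range over $\C^*$ and $\zeta$ over $\C^N$. We use this chart to add the set $\{u_j=0\}$ to $\widehat V_0$, for each $j$. The result is Hausdorff: two points with different values of $u$ are separated by $u$, and two other points lie either in $\widehat V_0$ or in the same chart.

\begin{prop}\label{cap}
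If $a$ is large, the complex structure and the holomorphic action of $\C^e$ extend across $\{u_j=0\}$. On this divisor the action is
\[
\tau\cdot(u,\zeta)=\Bigl((e^{2\pi i\tau_l}u_l)_l,\ \exp\bigl(\textstyle\sum_l\tau_lM_l-2\pi ia\tau_j\bigr)\zeta\Bigr).
\]
\end{prop}

\begin{proof}
The vector fields of type $(0,1)$ are spanned by the $\partial_{\bar z}$ and by the fields
\[
\partial_{\sigma_l}+i\partial_{\vartheta_l}+(M_lz+E_l)\cdot\partial_z .
\]
In the coordinates $(u,\zeta)$ they are spanned by the $\partial_{\bar\zeta}$ and by the fields $2\partial_{\bar\tau_l}+\widetilde E_l\cdot\partial_\zeta$, where
\[
\widetilde E_l=u_j^{-a}e^{i\vartheta\cdot M}E_l\bigl(\sigma,\,u_j^ae^{-i\vartheta\cdot M}\zeta\bigr).
\]
We have $\|e^{\pm i\vartheta_jM_j}\|\le|u_j|^{-\mu/2\pi}$ for $|u_j|\le1$, and $E_l$ vanishes to second order in $z$. So, locally uniformly in the other variables, the derivatives of order $k$ of $\widetilde E_l$ are $O(|u_j|^{a-3\mu/2\pi-k})$. For the derivatives in $\zeta$, this follows from Cauchy's estimates.

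Since $\partial_{\bar\tau_j}=-2\pi i\,\bar u_j\partial_{\bar u_j}$, the almost complex structure extends across $u_j=0$ with class $C^2$ when $a$ is large. It is integrable by continuity. By the Newlander--Nirenberg theorem in finite regularity \cite{NW}, it is a complex structure.

By \eqref{field} and \eqref{zeta}, the generators of the action differ from those of the stated linear action only by the terms $\widetilde E_l$. So they extend continuously, hence holomorphically, and are linear on the divisor. They are complete on the divisor and on its complement, so they define an action of $\C^e$.
\end{proof}

Let $\widehat V$ be the resulting complex manifold, with the closed invariant set $\{\zeta=0\}$ removed for each $j$. Let $D_j\subset\widehat V$ be the divisor $\{u_j=0\}$. The next proposition says that real time changes the natural ``height'' on $\widehat V$ very slowly.

\begin{prop}\label{height}
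Let $\varepsilon>0$. If $a$ is large, there is a continuous map $\rho:\widehat V\to\R^e$ such that
\begin{equation}\label{rho}
\rho(is\cdot v)=\rho(v)+s,\qquad|\rho(b\cdot v)-\rho(v)|\le\varepsilon|b|\qquad(s,b\in\R^e).
\end{equation}
\end{prop}

\begin{proof}
In the chart at $P_j$, for $0<|z|\le\delta$, let $f_j(\sigma,z)\le0$ be the unique number such that
\[
\omega=e^{-f_j(2\pi a+iM_j)}z\quad\text{has norm }\delta .
\]
Extend $f_j$ by $0$ elsewhere, and put $\rho_j=\vartheta_j+f_j$. The first identity is clear. Near $D_j$, formula \eqref{zeta} shows that $\rho_j$ is the unique solution of
\[
\Bigl|e^{-\rho_j(2\pi a+iM_j)}\exp\Bigl(-i\sum_{l\ne j}\vartheta_lM_l\Bigr)\zeta\Bigr|=\delta ,
\]
while $\rho_l=\vartheta_l$ for $l\ne j$. So $\rho$ extends continuously to $D_j$.

Along the field \eqref{field} we have
\[
\dot\omega=-\dot f_j(2\pi a+iM_j)\omega+M_l\omega+e^{-f_j(2\pi a+iM_j)}E_l .
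\]
Since $|z|\le\delta e^{-(2\pi a-\mu)|f_j|}$, the last term is at most $\mathrm{const}\cdot\delta^2e^{(3\mu-2\pi a)|f_j|}$. This is bounded independently of $a$ once $2\pi a\ge3\mu$. As $\Re\langle\dot\omega,\omega\rangle=0$, we obtain $|\dot f_j|\le\mathrm{const}/(2\pi a-\mu)$. This gives the inequality outside the divisors, and then everywhere by continuity.
\end{proof}

In particular $\widehat V\cong\rho^{-1}(0)\times\R^e$, and $\R^e$ acts on $\widehat V/i\R^e\cong\rho^{-1}(0)$.

\subsection{The open sets of a block}

We define the following open subsets of $\widehat V$, all invariant under $\C^e$:
\begin{itemize}
\item $\widehat G^\circ$ is the suspension of $\cX^\circ\times Y$;
\item $\widehat G^w$ is the suspension of $(\cX\setminus\Sigma_0)\times Y$;
\item $\widehat G^{u_j}=\widehat G^\circ\cup D_j^*$, where $D_j^*\subset D_j$ is the set where the $x$-component of $\zeta$ is nonzero.
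\end{itemize}
Any two of the sets $\widehat G^w,\widehat G^{u_j}$ meet in $\widehat G^\circ$. Dropping the hat means taking the quotient by $i\R^e$. This does not change the homotopy type.

\begin{defn}
A space with an action of $\R^e$ is \emph{dissipative} if it has a compact subset $Q$ such that, for every point $v$, we have $b\cdot v\in Q$ as soon as all coordinates of $b$ are large enough.
\end{defn}

This property passes to products, and to finite unions of invariant subsets.

\begin{prop}\label{diss}
The spaces $G^\circ$, $G^w$ and $G^{u_j}$ are dissipative.
\end{prop}

\begin{proof}
The first two are products of mapping tori of dissipative automorphisms. It remains to treat $D_j^*/i\R^e$. We represent its points with $|\zeta|=\delta$ and $|u_l|=1$ for $l\ne j$. When all $b_l$ tend to $+\infty$, the $x$-component of $e^{b\cdot M}\zeta$ tends to infinity and the other components tend to $0$. To return to $|\zeta|=\delta$ we apply $e^{-s(2\pi a+iM_j)}$ with $s>0$, which preserves the splitting and decreases norms. So the point eventually stays in the compact set where $|\zeta|=\delta$ and the other components have norm at most $\delta/2$.
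\end{proof}

Let $A^\circ=T^e\times S^3$. For a vertex $v$ of the class, let $A^v\supset A^\circ$ be obtained by filling the corresponding factor with a ball. So $A^w=T^e\times\D^4$ and $A^{u_j}\cong\D^2\times T^{e-1}\times S^3$.

\begin{prop}\label{model}
There are homology equivalences $G^\circ\to A^\circ$ and $G^v\to A^v$, for $v=w,u_1,\dots,u_e$, which commute up to homotopy with the inclusions. The group $\pi_1(G^\circ)=\Z^e$ maps onto each $\pi_1(G^v)$, and its $j$-th generator dies in $G^{u_j}$.
\end{prop}

\begin{proof}
Write $G^\circ=W\times W'$, where $W$ and $W'$ are the mapping tori of $h$ on $\cX^\circ$ and of $g$ on $Y$. Both have fundamental group $\Z$. By the Wang sequence and Proposition \ref{topY}, the closed orbits of $p_0$ and $p_1$ give homology equivalences $S^1\to W'$. Likewise, by Proposition \ref{smoothing}, the map $(u_1,\dots,u_e):G^w\to T^e\simeq A^w$ is a homology equivalence, and so is
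\[
\gamma:S^1\times S^3\to W,\qquad\gamma(u_1,\xi)=\bigl(u_1;\ z=(\delta u_1^a\xi,0)\bigr).
\]
The space $W\cup_\gamma(\D^2\times S^3)$ is simply connected, and the inclusion of $S^3$ in it is a homology equivalence, hence a homotopy equivalence. So there is a map $\theta:W\to S^3$ such that $\theta\circ\gamma$ is homotopic to the projection. Viewing $S^3$ in $\C^2$, we put
\[
\psi=(u_1,u_2,u_2^{-a}\theta):G^\circ\to A^\circ,
\]
or $\psi=(u_1,\theta)$ if $e=1$.

The divisor $D_j^*$ retracts onto $T^{e-1}\times S^3$ and is defined by the function $u_j$. So, up to homotopy, $G^{u_j}$ is obtained from $G^\circ$ by attaching $\D^2\times T^{e-1}\times S^3$ along a map $\gamma_j:T^e\times S^3\to G^\circ$. By \eqref{zeta}, this map lies near $P_j$ and is given by $z=(\delta u_j^a\xi,0)$. Up to a homeomorphism of its source, it is the product of $\gamma$ and a closed orbit of $W'$. So it is a homology equivalence. By Mayer--Vietoris, the attached piece then carries the homology of $G^{u_j}$. Up to homotopy,
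\[
\psi\circ\gamma_1=(u_1,u_2,u_2^{-a}\xi),\qquad\psi\circ\gamma_2=(u_1,u_2,u_1^{-a}\xi).
\]
The $j$-th of these maps is a homeomorphism, and it extends over $u_j\in\D^2$ to a homeomorphism onto $A^{u_j}$. Hence $\psi$ and its extensions $G^{u_j}\to A^{u_j}$ are homology equivalences. The assertions on $\pi_1$ follow from the same descriptions.
\end{proof}

\section{The quotient}

In this section we prove Theorem \ref{thick}. Take one block for each class $c$ of the partition of $L$. A face $\sigma$ of $L$ meets each class in at most one vertex. Put
\[
\widehat G_\sigma=\prod_c\widehat G_c^{\,\sigma\cap c},\qquad\widehat G_L=\bigcup_{\sigma\in L}\widehat G_\sigma ,
\]
where an empty exponent stands for $\circ$. The set $\widehat G_L$ is open in the product of the blocks, and $\C^r$ acts on it. By Proposition \ref{diss}, $G_L=\widehat G_L/i\R^r$ is dissipative.

\begin{prop}\label{type}
The manifold $\widehat G_L$ is homotopy equivalent to $\cZ(L)$ and is stably parallelizable.
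\end{prop}

\begin{proof}
We have $G_\sigma\cap G_{\sigma'}=G_{\sigma\cap\sigma'}$. So $G_L$ is the homotopy colimit of the $G_\sigma$ over the face poset of $L$, including the empty face \cite{DI}. In the same way, $\cZ(L)$ is the homotopy colimit of the spaces $\prod_cA_c^{\sigma\cap c}$.

For one block, the inclusions $G^\circ\subset G^v$ form a diagram with no composable arrows. After replacing them by mapping cylinders, we can therefore make the maps of Proposition \ref{model} commute strictly. Their products form a map of diagrams over the face poset, consisting of homology equivalences. We obtain a homology equivalence $G_L\to\cZ(L)$.

By van Kampen's theorem, $\pi_1(G_\emptyset)=\Z^r$ maps onto $\pi_1(G_L)$. The generator attached to an unmarked vertex $u$ dies in $G_{\{u\}}$. So both spaces are simply connected, and the map is a homotopy equivalence.

Apply this to a single class, regarded as a discrete complex. The union $\bigcup_v\widehat G^v$ in one block is simply connected and has the homology of $\bigcup_vA^v$. For $e=1$ the latter space is $S^5$. For $e=2$, Mayer--Vietoris shows that its reduced homology is free and lies in degrees $3$, $5$ and $6$. Since $\pi_3(BO)=\pi_5(BO)=\pi_6(BO)=0$, every real vector bundle on $\bigcup_v\widehat G^v$ is stably trivial. Finally, $\widehat G_L$ is open in a product of such unions.
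\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Suppose first that $r$ is odd. Let $\one=(1,\dots,1)\in\R^r$, and let $\fh'\subset\C^r$ be the complex span of the vectors $\mathbf e_{2l-1}+i\mathbf e_{2l}$, for $1\le l\le(r-1)/2$. Put
\[
\fg=\fh'\oplus\R\,i\one,\qquad\fh=\fg\oplus\R\one=\fh'\oplus\C\one .
\]
Then $\fh$ is a complex subspace, and $\Im:\fg\to\R^r$ is an isomorphism. Choose $C_0\ge1$ with $|\Re\gamma|\le C_0|\Im\gamma|$ on $\fg$. Build the blocks with $\varepsilon\le1/(4C_0\sqrt r)$ in Proposition \ref{height}.

For $k\ge2$, let $\widehat G=\widehat G_L\times\C^k$, where $\tau\in\C^r$ acts on $\C^k$ as multiplication by $e^{-\tau_1}$. The heights of the blocks give a map $\rho:\widehat G\to\R^r$ satisfying \eqref{rho}.

\emph{The action of $\fg$.} For $v\in\widehat G$, the map
\[
\fg\to\R^r,\qquad\gamma\mapsto\rho(\gamma\cdot v)=\Im\gamma+\rho(\Re\gamma\cdot v)
\]
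is the sum of the isomorphism $\Im$ and of a map which is $\frac14$-Lipschitz in $\Im\gamma$. By the contraction principle it has exactly one zero, which depends continuously on $v$. So $\fg\times\rho^{-1}(0)\to\widehat G$ is a homeomorphism. The action of $\fg$ is therefore free and proper, and $B=\widehat G/\fg$ is a smooth manifold homeomorphic to $\rho^{-1}(0)\cong G_L\times\C^k$. By Proposition \ref{type}, $B$ is stably parallelizable and homotopy equivalent to $\cZ(L)$.

\emph{The flow on $B$.} The group $\R\one$ induces a smooth complete flow on $B$. Let $v\in\rho^{-1}(0)$. Its image at time $s$ is represented in $\rho^{-1}(0)$ by $(s\one+\gamma)\cdot v$, for some $\gamma\in\fg$. By \eqref{rho}, $|\Im\gamma|\le\varepsilon|s\one+\Re\gamma|$. Hence
\[
|\Re\gamma|\le\tfrac14|s|+\tfrac14|\Re\gamma|,\qquad\text{that is,}\qquad|\Re\gamma|\le|s|/3 .
\]
So all coordinates of $b=s\one+\Re\gamma$ tend to $\pm\infty$ when $s\to\pm\infty$. The point of $G_L$ is moved by $b$, and the norm of the vector of $\C^k$ is multiplied by $e^{-b_1}$. Thus the flow is dissipative, and its relatively compact orbits lie in the submanifold $\widehat G_L\times\{0\}/\fg$, of real codimension $2k$.

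\emph{The complex structure.} Let $\Omega$ and $A$ be given by Proposition \ref{trap}, and let $\widehat A\subset\widehat G$ be the preimage of $A$. It is closed and invariant under $\fh$. The bundle $\widehat G\to B$ is trivial and $B\setminus A\cong\R\times\partial\Omega$. So $\fh$ acts freely and properly on $\widehat G\setminus\widehat A$, and
\[
\partial\Omega\cong(\widehat G\setminus\widehat A)/\fh .
\]
Since $\fh$ is a complex group acting holomorphically, $\partial\Omega$ is a compact complex manifold.

\emph{The identification.} We have $\Omega\simeq B$ and $\partial\Omega\simeq B\setminus A$. The closed set $A$ lies in a submanifold of codimension at least $4$. So $\partial\Omega$ is connected and has the same fundamental group as $\Omega$. Hence $\Omega$ is a trivial thickening of $\cZ(L)$. Its dimension $\dim_\R\widehat G_L-r+2k$ takes all large values congruent to $r$ modulo $2$. Wall's uniqueness theorem finishes the proof for $r$ odd.

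If $r$ is even, add one more factor $\C^*$ to $\widehat G_L$, with the action $\tau\cdot u=e^{2\pi i\tau}u$ and the height $-\frac1{2\pi}\log|u|$. The same argument, with $r+1$ in place of $r$, gives a complex structure on the boundary of the trivial $(q+1)$-thickening of $\cZ(L)\times S^1$. This thickening is the product of $S^1$ with the trivial $q$-thickening of $\cZ(L)$.
\end{proof}

\section{Complex structures on moment-angle manifolds}

\subsection{Moment-angle manifolds as boundaries}

Let $K$ be a simplicial $(n-1)$-sphere with $m$ vertices. If some $d_v\ge2$, then $\cZ_K(d)$ is a closed topological manifold of dimension $n+\sum(d_v-1)$, by Cai \cite{Cai}. It has a stably parallelizable smooth structure, by Choi and Jang \cite[Theorem A]{CJ}.

\begin{thm}\label{precise}
Let $v$ be a vertex of $K$. Suppose that the complex $L=K\setminus v$, made of the faces not containing $v$, has an admissible partition with $c$ classes. Let $\cZ^{(k)}=\cZ_K(d)$, where $d$ equals $4$ at the marked vertices, $2$ at the unmarked ones, and $k$ at $v$. Then, for every large $k\equiv n+c\pmod2$, the one of $\cZ^{(k)}$ and $\cZ^{(k)}\times S^1$ which has even dimension is homeomorphic to a compact complex manifold.

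In particular, if $c\equiv n\pmod 2$, this applies to the moment-angle manifolds $\cZ_{K(J)}=\cZ^{(2j)}$ for all large $j$.
\end{thm}

\begin{proof}
Let $N\subset\cZ^{(k+1)}$ be the set where the last coordinate $x_{k+1}$ of the factor $\D^{k+1}$ is nonnegative. The part of the pair $(\D^{k+1},S^k)$ where $|x_{k+1}|<1$ is homeomorphic to $(\D^k,S^{k-1})\times(-1,1)$. So $N$ is a compact topological manifold with boundary $\cZ^{(k)}$.

The half-ball and the hemisphere are both contractible. By homotopy invariance of polyhedral products, $N\simeq\cZ(L)$. Both $N$ and $\partial N$ are simply connected. The stable tangent microbundle of $N$ is trivial, because that of $\cZ^{(k+1)}$ is. In dimension at least $6$, it follows that $N$ has a stably parallelizable smooth structure \cite[Essay IV]{KS}. So $N$ is a trivial thickening of $\cZ(L)$.

Its dimension is $q=n+m-1+2c+k$, and $L$ has $r=m-1-c$ unmarked vertices. Thus $q\equiv r$ exactly when $k\equiv n+c$, and then $\partial N$ has even dimension exactly when $r$ is odd. Theorem \ref{thick} applies.
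\end{proof}

\begin{exempl}
For the pentagon of Example \ref{ex} we have $n=c=2$ and $J=(1,1,2,2,j)$. This sphere is polytopal, but the construction uses only the two missing edges $13$ and $24$, and no realization of the sphere.
\end{exempl}

\subsection{Spheres with admissible partitions}

\begin{proof}[Proof of Theorem \ref{main}]
The dimension of $\cZ_{K(J)}$ has the parity of $m+n$. By Theorem \ref{precise}, it suffices to find a vertex $v$ and an admissible partition of $K\setminus v$ with $c\equiv n$ classes.

(1) Every vertex has at least two neighbours, so $m\ge9$. Choose any vertex $v$. Let $c$ be the one of $\lfloor(m-1)/2\rfloor$ and $\lfloor(m-1)/2\rfloor-1$ which has the parity of $n$. Then $c$ exceeds the maximal degree, and $2c\le m-1\le3c$. By the Hajnal--Szemer\'edi theorem \cite{HS}, a graph of maximal degree less than $c$ has a proper $c$-colouring whose classes differ in size by at most one. For $K\setminus v$ these classes have two or three elements.

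(2) and (3). Suppose that $K$ has a proper colouring in which every colour has at least two vertices and some colour has at least nine. Take $v$ of this last colour. Every integer at least $2$ is a sum of $2$'s and $3$'s. For an integer at least $8$, the number of terms can be given either parity. So the colours can be split into an admissible partition with $c\equiv n$.

In a balanced sphere every colour has at least two vertices, because every ridge lies in two facets. If $m>8n$, some colour has at least nine. This proves (3). A barycentric subdivision is coloured by the dimension of the faces, and a sphere of dimension at least $3$ has at least ten edges. This proves (2) for $n\ge4$. For $n\le3$ every sphere is polytopal, and the conclusion holds with no wedge by \cite{BM}.

Finally let $K$ be arbitrary, and fix $v$. For each original vertex $u\ne v$ in turn, subdivide a facet of the current sphere not containing $u$, and pair $u$ with the new vertex. Later subdivisions create no edge between existing vertices. We obtain an admissible partition with $m-1$ classes. If the parity is wrong, subdivide any facet, then subdivide a facet not containing the new vertex, and pair these two new vertices.
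\end{proof}

\begin{proof}[Proof of Corollary \ref{wild}]
By the double suspension theorem, the double suspension of a triangulated Poincar\'e homology sphere is a simplicial $5$-sphere. Let $K$ be its barycentric subdivision. Here $n=6$, and $m$ is even, since it has the parity of the Euler characteristic. So some $\cZ_{K(J)}$ is complex, by Theorem \ref{main}. The Poincar\'e sphere is a link in $K$, hence in $K(J)$. But if the torus action on a moment-angle manifold is smooth for some smooth structure, then all links are spheres \cite[Theorem B]{CJ}.
\end{proof}

\begin{rmq}
There are also piecewise linear examples. Take a $3$-sphere containing a knotted cycle of three edges. It is not starshaped, because three rays of a fan lie in a common hyperplane. Subdividing facets preserves the knot. So Theorem \ref{main} gives piecewise linear spheres $K(J)$ which underlie no fan, and for which $\cZ_{K(J)}$, times a circle if its dimension is odd, is complex.
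\end{rmq}

\begin{rmq}
Two restrictions remain. The wedges provide the $3$-spheres linking $\Sigma_0$ and the room for a stable thickening. The missing edges provide the classes of the partition. So the method says nothing about $\cZ_K$ itself, and it applies to a sphere whose graph is complete only after some facets have been subdivided.
\end{rmq}

\end{document}
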